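\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Failure of the main flatness conjecture]{A short proof that the main flatness conjecture for $\SL_n(\C)$-Fock bundles fails}
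\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzimarkou proved that in every rank $n\geq 3$, either the existence or the uniqueness asserted by the main flatness conjecture for $\SL_n(\C)$-Fock bundles must fail. We give a simpler proof, based on integration by parts and linear algebra. It also decides between the two possibilities: uniqueness always holds, and existence fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g\geq 2$. Hitchin \cite{Hit87,Hit92} used Higgs bundles to parametrize Teichm\"uller space and its higher rank analogues, the Hitchin components. His parametrization depends on a complex structure on $\Sigma$. Fock and Thomas \cite{FT21} conjectured that higher complex structures give a parametrization free of this choice, and Nolte \cite{Nol22} confirmed this in rank three.

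Kydonakis, Reid and Thomas \cite{KRT23} recast higher complex structures as Fock bundles, and attached to these an analogue of Hitchin's equation. They solved it near the Fuchsian locus and raised the following problem, which appears as Question 4.14 in the current version of their paper. The terms are defined in Section \ref{s.prelim}.

\begin{conjecture}[The main flatness conjecture]\label{conj}
Every $\SL_n(\C)$-Fock bundle has exactly one strongly positive flat compatible Hermitian metric.
\end{conjecture}

Chatzimarkou \cite{Cha26} disproved this for all $n\geq3$. From a ray of cyclic Higgs bundles with harmonic metrics $h_t$, $t\geq 0$, that paper builds Fock fields $\Phi_t$ for which $h_t$ is flat. It shows that there is a first parameter $t_*$, the \emph{positivity wall}, at which $h_t$ stops being strongly positive. Its main theorem states that at least one of the following holds:
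\begin{enumerate}[label=\roman*)]
\item $\Phi_{t_*}$ admits no strongly positive flat compatible metric;
\item $\Phi_t$ admits two such metrics whenever $t<t_*$ is close enough to $t_*$.
\end{enumerate}
The wall is found there by computing an operator norm exactly and applying the asymptotic estimates of Collier and Li \cite{CL17}. The dichotomy then comes from the elliptic theory of the linearized equation and the implicit function theorem.

We keep the family $\Phi_t$ and replace both steps. The result is more precise.

\begin{theorem}\label{main}
For every $n\geq3$ we have $0<t_*<\infty$, and the Fock field $\Phi_{t_*}$ admits no strongly positive flat compatible Hermitian metric. Thus alternative \textup{i)} always holds, and Conjecture \ref{conj} is false in every rank $n\geq 3$.
\end{theorem}

At the wall the metric $h_{t_*}$ is still flat, and it is \emph{semipositive}: it satisfies the non-strict form of the positivity inequality. Such a metric excludes every other solution.

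\begin{theorem}\label{comparison}
Let $h$ and $\hat h$ be flat compatible metrics on an $\SL_n(\C)$-Fock bundle, $n\geq2$. If $h$ is semipositive and $\hat h$ is strongly positive, then $h=\hat h$.
\end{theorem}

In particular, the uniqueness half of Conjecture \ref{conj} is true and alternative ii) never occurs. We know of no earlier proof of this.

To prove Theorem \ref{comparison}, we pair the difference of the two flatness equations with $\log(h^{-1}\hat h)$ and integrate by parts. Two terms remain, and both are pointwise nonnegative. To find the wall, we pair the flatness equation with one constant diagonal matrix and integrate, which bounds $t_*$ explicitly. Apart from Stokes' theorem, the only analysis needed is Theorem \ref{harmonic}. It collects standard facts on harmonic metrics, all of which are also used in \cite{Cha26}.

\subsection*{Attribution}
The family $\Phi_t$, Proposition \ref{family} and the idea of stopping at the wall are due to Chatzimarkou \cite{Cha26}. The linear algebra of Lemma \ref{graph} underlies the constructions of \cite{KRT23}, and Theorem \ref{comparison} is a global counterpart of the injectivity of the linearized operator proved there. Pairing with $\log(h^{-1}\hat h)$ is a standard device for Hermitian--Einstein metrics \cite{Don85,UY86,Sim88}. Lemma \ref{sign1} uses the classical interpolation of Hilbert norms by parallel sums \cite{Dng67,AD69}, and Lemma \ref{sign2} uses a negative definite function in the sense of Schoenberg \cite{Sch38}. We prove all of these steps below.

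\section{Preliminaries}\label{s.prelim}

\subsection{Basic notions}
Let $E\to\Sigma$ be a smooth complex vector bundle of rank $n$, with a trivialization $v$ of $\det E$ and a symmetric bilinear form $b$ of determinant $1$. We write $X^\T$ for the $b$-transpose of $X\in\End(E)$, and set
\[
\so(E)=\{X: X^\T=-X\},\qquad \Sym(E)=\{X:X^\T=X\}.
\]
A Hermitian metric $h$ of determinant $1$ is \emph{compatible} if the $h$-adjoint $X\mapsto X^{*_h}$ commutes with $X\mapsto X^\T$. Put $\|X\|_h^2=\Tr(XX^{*_h})$.

Throughout, $z$ is a local complex coordinate inducing the orientation of $\Sigma$. For an $\End(E)$-valued $1$-form $\alpha=\alpha_1dz+\alpha_2d\bar z$, let $\alpha^{*_h}=\alpha_1^{*_h}d\bar z+\alpha_2^{*_h}dz$ and
\[
q_h(\alpha)=i\Tr(\alpha\wedge\alpha^{*_h})=\big(\|\alpha_1\|_h^2-\|\alpha_2\|_h^2\big)\,i\,dz\wedge d\bar z .
\]
This is a real $2$-form, so its sign depends only on the orientation. For two such $1$-forms, $[\alpha\wedge\beta]=\alpha\wedge\beta+\beta\wedge\alpha$.

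\begin{lemma}\label{eta}
If $h$ and $\hat h$ are compatible, then $\hat h=h(e^\eta\,\cdot\,,\cdot)$ for a smooth $h$-Hermitian section $\eta$ of $\so(E)$.
\end{lemma}

\begin{proof}
Write $\hat h=h(s\,\cdot\,,\cdot)$ with $s=e^\eta$ and $\eta$ Hermitian for $h$. Then $\det s=1$ and $X^{*_{\hat h}}=s^{-1}X^{*_h}s$. Both adjoints commute with transposition, so conjugation by $s$ does too. This means that $ss^\T$ is a scalar. The scalar is positive, since $s^\T$ has the same eigenvalues as $s$, and so it is $1$ by taking determinants. Hence $e^{\eta^\T}=e^{-\eta}$. Both exponents are Hermitian, so $\eta^\T=-\eta$.
\end{proof}

\subsection{Fock bundles, positivity and flatness}

\begin{definition}[\cite{KRT23}]
An \emph{$\SL_n(\C)$-Fock bundle} is a quadruple $(E,b,v,\Phi)$ in which the \emph{Fock field} $\Phi\in\Omega^1(\Sigma,\mathfrak{sl}(E))$ satisfies $\Phi\wedge\Phi=0$ and $\Phi^\T=\Phi$, and $\Phi(\xi)$ is nilpotent with a single Jordan block for every real tangent vector $\xi\neq0$.
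\end{definition}

\begin{definition}\label{defs}
A compatible metric $h$ on a Fock bundle is
\begin{enumerate}[label=\alph*)]
\item \emph{semipositive} if $q_h([\Phi,X])\geq0$ for all $x\in\Sigma$ and $X\in\End(E_x)$;
\item \emph{strongly positive} if moreover equality holds only when $[\Phi,X]=0$;
\item \emph{flat} if there is a connection $D$ preserving $v$, $b$ and $h$ such that
\begin{equation}\label{flat}
d_D\Phi=0,\qquad F_D+[\Phi\wedge\Phi^{*_h}]=0 .
\end{equation}
\end{enumerate}
\end{definition}

For strongly positive $h$, the canonical connection of \cite{KRT23,Cha26} is by definition the unique one that preserves $v,b,h$ and satisfies $d_D\Phi=0$. So in that case c) is the flatness condition of those papers. They state Conjecture \ref{conj} by fixing a metric $h_0$ and replacing $\Phi$ with $e^{-\eta}\Phi e^{\eta}$, for Hermitian sections $\eta$ of $\so(E)$. This is gauge equivalent to fixing $\Phi$ and replacing $h_0$ with $h_0(e^{-2\eta}\,\cdot\,,\cdot)$, so by Lemma \ref{eta} the two formulations agree.

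\begin{lemma}\label{graph}
Let $\Phi=A\,dz+B\,d\bar z$ be a Fock field that admits a strongly positive metric, and let $x\in\Sigma$.
\begin{enumerate}[label=\textup{\alph*)}]
\item $\ad_A$ is injective on $\so(E_x)$.
\item There is a linear map $C:\so(E_x)\to\so(E_x)$ such that $\|CY\|_h\leq\|Y\|_h$ for every semipositive metric $h$ and every $Y\in\so(E_x)$.
\item For this map, every $\so(E_x)$-valued $1$-form $a$ with $[\Phi\wedge a]=0$ can be written as $a=Y\,dz+CY\,d\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[A,X]=0$. Then strong positivity forces $[B,X]=0$. So $X$ commutes with $A+B=\Phi(\partial/\partial\operatorname{Re}z)$, which has a single Jordan block. Hence $X$ is a polynomial in $A+B$ and lies in $\Sym(E_x)$. This proves a).

The maps $\ad_A$ and $\ad_B$ exchange $\so(E_x)$ and $\Sym(E_x)$. The trace form is nondegenerate on each of these spaces, and $\ad_A$ is skew for it. So the dual of a) says that $\ad_A:\Sym(E_x)\to\so(E_x)$ is onto. Define
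\[
C[A,X]=[B,X],\qquad X\in\Sym(E_x).
\]
This is well defined by the first paragraph, and b) is the inequality $q_h([\Phi,X])\geq0$.

For $a=a_1dz+a_2d\bar z$, the equation $[\Phi\wedge a]=0$ reads $[A,a_2]=[B,a_1]$. Write $a_1=[A,X]$ with $X\in\Sym(E_x)$. Since $[A,B]=0$, we get $[A,a_2-[B,X]]=0$. By a), $a_2=[B,X]=Ca_1$.
\end{proof}

\subsection{The Fock fields of a cyclic ray}
Let $n\geq3$. Fix a complex structure on $\Sigma$ with canonical bundle $K$, a square root $\kappa$ of $K$, and a nonzero $q_n\in H^0(K^n)$. Let
\[
E=L_1\oplus\dots\oplus L_n,\qquad L_j=\kappa^{n+1-2j}.
\]
Let $b$ be the form pairing $L_j$ with $L_{n+1-j}$, and let $v$ be the natural trivialization of $\det E$, multiplied by $i$ if this is needed to make $\det b=1$. In the frame given by a holomorphic coordinate, write $q_n=f\,dz^n$ and $S=\sum_{j=1}^{n-1}E_{j+1,j}$, where $E_{jk}$ are the matrix units. For $t\geq0$ set
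\[
\Phi_F=S\,dz,\qquad \mathcal Q_t=tfE_{1n}\,dz,\qquad \theta_t=\Phi_F+\mathcal Q_t .
\]

\begin{theorem}\label{harmonic}
For each $t\geq0$ there is a unique Hermitian metric $h_t$ of determinant $1$ on $E$ whose Chern connection $D_t$ satisfies $F_{D_t}+[\theta_t\wedge\theta_t^{*_{h_t}}]=0$. It has the form $h_t=\diag(h_{1,t},\dots,h_{n,t})$ with $h_{j,t}h_{n+1-j,t}=1$, and it is continuous in $(t,x)\in[0,\infty)\times\Sigma$.
\end{theorem}

The Higgs bundles $(E,\theta_t)$ are stable \cite{Hit92}, so existence and uniqueness are the theorem of Hitchin and Simpson \cite{Hit87,Sim88}. For the form of $h_t$, see \cite{Bar15} or \cite[Section 2]{DL20}. Continuity is the usual dependence of harmonic metrics on a stable Higgs bundle; see \cite{KW18} or \cite[Theorem 1.1]{AR26}.

Following \cite{Cha26}, define $\Phi_t=\Phi_F+\mathcal Q_t^{*_{h_t}}$. Locally,
\begin{equation}\label{AB}
\Phi_t=A\,dz+B\,d\bar z,\qquad A=S,\qquad B=t\bar f\,\frac{h_{1,t}}{h_{n,t}}\,S^{n-1}.
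\end{equation}

\begin{proposition}\label{family}
For every $t\geq0$, $\Phi_t$ is a Fock field, and $h_t$ is a flat compatible metric for it, with connection $D_t$.
\end{proposition}

\begin{proof}
The matrices $A$ and $B$ are polynomials in $S=S^\T$, so $\Phi_t\wedge\Phi_t=0$ and $\Phi_t^\T=\Phi_t$. For real $\xi\neq0$, the matrix $\Phi_t(\xi)$ is a nonzero multiple of $S$ plus a multiple of $S^{n-1}$. Since $n-1\geq2$, it is nilpotent with a single Jordan block.

The relations $h_{j,t}h_{n+1-j,t}=1$ show that $h_t$ is compatible and that $D_t=d+\diag(\partial\log h_{j,t})$ preserves $v$ and $b$. The holomorphic forms $\Phi_F$ and $\mathcal Q_t$ are $d_{D_t}$-closed, and so are their adjoints. Hence $d_{D_t}\Phi_t=0$. Finally, $\Phi_t+\Phi_t^{*_{h_t}}=\theta_t+\theta_t^{*_{h_t}}$. Wedging each side with itself gives $[\Phi_t\wedge\Phi_t^{*_{h_t}}]=[\theta_t\wedge\theta_t^{*_{h_t}}]$, and \eqref{flat} follows.
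\end{proof}

\section{Failure of the main flatness conjecture}

\subsection{Comparing two flat metrics}
Let $\Phi$, $h$ and $\hat h$ be as in Theorem \ref{comparison}, and let $D$ and $\hat D=D+a$ be the connections in \eqref{flat}. Both preserve $b$ and make $\Phi$ closed, so $a$ is $\so(E)$-valued and $[\Phi\wedge a]=0$. Let $\eta$ be as in Lemma \ref{eta}. We must show that $\eta=0$.

At a point $x$, take matrix entries in an $h$-orthonormal basis in which $\eta=\diag(r_1,\dots,r_n)$, and put $\lambda_{jk}=r_j-r_k$. All computations in this basis take place at the single point $x$. We have
\begin{equation}\label{norms}
(X^{*_{\hat h}})_{kj}=e^{\lambda_{jk}}\overline{X_{jk}},\qquad
\|X\|_h^2=\sum_{j,k}|X_{jk}|^2,\qquad \|X\|_{\hat h}^2=\sum_{j,k}e^{\lambda_{jk}}|X_{jk}|^2 .
\end{equation}
For a continuous function $\chi:\R\to\R$ and an $\End(E)$-valued $1$-form $\alpha$, define
\[
P_\chi(\alpha)=\sum_{j,k}\chi(\lambda_{jk})\,i\,\alpha_{jk}\wedge\overline{\alpha_{jk}}
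=i\Tr\big(\chi(\ad_\eta)\alpha\wedge\alpha^{*_h}\big).
\]
This is a continuous real $2$-form on $\Sigma$. The weights $\chi=1$ and $\chi=\exp$ give $q_h$ and $q_{\hat h}$. We need two other weights:
\[
\varphi(\lambda)=\frac{\lambda}{1-e^{-\lambda}}\quad(\text{with }\varphi(0)=1),\qquad \psi(\lambda)=\lambda(e^\lambda-1).
\]

\begin{proposition}\label{identity}
$\displaystyle\int_\Sigma \big(P_\varphi(a)+P_\psi(\Phi)\big)=0$.
\end{proposition}

\begin{proof}
Subtracting the two curvature equations gives
\[
d_Da+a\wedge a+[\Phi\wedge(\Phi^{*_{\hat h}}-\Phi^{*_h})]=0 .
\]
Multiply by $\eta$, take the trace and apply Stokes' theorem:
\begin{equation}\label{stokes}
\int_\Sigma \Tr(\eta\, a\wedge a-D\eta\wedge a)+\int_\Sigma\Tr\big([\eta,\Phi]\wedge(\Phi^{*_{\hat h}}-\Phi^{*_h})\big)=0 .
\end{equation}
By \eqref{norms}, $i$ times the second integrand is $P_\psi(\Phi)$.

For the first integrand, note that $Dh=0$ and $\hat D\hat h=0$ give $D(e^\eta)=e^\eta a+a^{*_h}e^\eta$. On the other hand, $D(e^\eta)=\int_0^1e^{\tau\eta}(D\eta)e^{(1-\tau)\eta}\,d\tau$. Comparing entries,
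\[
e^{r_j}a_{jk}+e^{r_k}\overline{a_{kj}}=\frac{e^{r_j}}{\varphi(\lambda_{jk})}(D\eta)_{jk}=\frac{e^{r_k}}{\varphi(\lambda_{kj})}(D\eta)_{jk}.
\]
So $(D\eta)_{jk}=\varphi(\lambda_{jk})a_{jk}+\varphi(\lambda_{kj})\overline{a_{kj}}$, and the first integrand is
\[
\sum_{j,k}\big(r_j-\varphi(\lambda_{jk})\big)\,a_{jk}\wedge a_{kj}+\sum_{j,k}\varphi(\lambda_{kj})\,a_{kj}\wedge\overline{a_{kj}} .
\]
Since $\varphi(\lambda)-\varphi(-\lambda)=\lambda$, the coefficient $r_j-\varphi(\lambda_{jk})$ is symmetric in $j,k$. The form $a_{jk}\wedge a_{kj}$ is antisymmetric, so the first sum vanishes. Finally, $i$ times the second sum is $P_\varphi(a)$.
\end{proof}

\begin{lemma}\label{sign1}
$P_\varphi(a)\geq0$ at every point.
\end{lemma}

\begin{proof}
By Lemma \ref{graph}, $a=Y\,dz+CY\,d\bar z$, where $C$ is a contraction of $\so(E_x)$ for both $\|\cdot\|_h$ and $\|\cdot\|_{\hat h}$. For $0<\tau<1$ put
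\[
N_\tau(X)=\sum_{j,k}\frac{|X_{jk}|^2}{1-\tau+\tau e^{-\lambda_{jk}}}.
\]
Since $\varphi(\lambda)=\int_0^1(1-\tau+\tau e^{-\lambda})^{-1}d\tau$, it is enough to show that $N_\tau(CY)\leq N_\tau(Y)$.

The Cauchy--Schwarz inequality, applied to each entry, gives
\[
N_\tau\big((1-\tau)U+\tau V\big)\leq(1-\tau)\|U\|_h^2+\tau\|V\|_{\hat h}^2
\]
for all $U$ and $V$, with equality if $V=e^{-\ad_\eta}U$. Choose
\[
U=(1-\tau+\tau e^{-\ad_\eta})^{-1}Y,\qquad V=e^{-\ad_\eta}U .
\]
Then $Y=(1-\tau)U+\tau V$. Both $U$ and $V$ lie in $\so(E_x)$, because $\eta$ and $Y$ do. Therefore
\[
N_\tau(CY)\leq(1-\tau)\|CU\|_h^2+\tau\|CV\|_{\hat h}^2\leq(1-\tau)\|U\|_h^2+\tau\|V\|_{\hat h}^2=N_\tau(Y).\qedhere
\]
\end{proof}

\begin{lemma}\label{sign2}
$P_\psi(\Phi)\geq0$ at every point, with equality only where $\eta=0$.
\end{lemma}

\begin{proof}
We have $\psi(\lambda)=(1+e^\lambda)\,\lambda\tanh(\lambda/2)$. For $c>0$,
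\[
\int_0^\infty|e^{i\lambda y}-1|^2\,ce^{-cy}\,dy=\frac{2\lambda^2}{\lambda^2+c^2}.
\]
So the partial fraction expansion of $\tanh$ gives
\[
\lambda\tanh\frac\lambda2=\sum_{m=1,3,5,\dots}\frac{4\lambda^2}{\lambda^2+m^2\pi^2}=\int_0^\infty|e^{i\lambda y}-1|^2\,w(y)\,dy,
\]
where $w(y)=2\pi\sum_{m=1,3,5,\dots}me^{-m\pi y}>0$. The $(j,k)$ entry of $[\Phi,e^{iy\eta}]$ is $(e^{iyr_k}-e^{iyr_j})\Phi_{jk}$, and $|e^{iyr_k}-e^{iyr_j}|=|e^{i\lambda_{jk}y}-1|$. Hence
\[
P_\psi(\Phi)=\int_0^\infty\Big(q_h\big([\Phi,e^{iy\eta}]\big)+q_{\hat h}\big([\Phi,e^{iy\eta}]\big)\Big)\,w(y)\,dy .
\]
Both terms are nonnegative by hypothesis. If the integral vanishes at $x$, then strong positivity of $\hat h$ gives $[\Phi,e^{iy\eta}]=0$ at $x$ for all $y>0$. Differentiating at $y=0$ gives $[\Phi,\eta]=0$, and so $\eta(x)=0$ by Lemma \ref{graph}\,a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
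By Proposition \ref{identity} and the two lemmas, $P_\psi(\Phi)$ vanishes identically. By Lemma \ref{sign2}, $\eta=0$.
\end{proof}

\subsection{The positivity wall}
We return to the family \eqref{AB}. As in \cite{Cha26}, the positivity wall is
\[
t_*=\inf\{t\geq0: h_t\text{ is not strongly positive for }\Phi_t\}.
\]

\begin{proposition}\label{wall}
We have $0<t_*<\infty$. The metric $h_{t_*}$ is semipositive for $\Phi_{t_*}$, but not strongly positive.
\end{proposition}

\begin{proof}
Suppose that $h_t$ is semipositive, and take all norms with respect to $h_t$. Let $H$ act on $L_j$ as the constant $H_j=\frac{n+1}{2}-j$. Then $[\Phi_t,H]=A\,dz+(n-1)B\,d\bar z$, so
\begin{equation}\label{test}
(n-1)^2\|B\|^2\leq\|A\|^2 .
\end{equation}
Pairing the curvature equation in \eqref{flat} with $H$ gives $\Tr(HF_{D_t})=\Tr([\Phi_t,H]\wedge\Phi_t^{*_{h_t}})$. The connection $D_t$ is diagonal, so integration yields
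\begin{equation}\label{degree}
\int_\Sigma\big(\|A\|^2-(n-1)\|B\|^2\big)\,i\,dz\wedge d\bar z=2\pi\sum_{j=1}^nH_j\deg L_j=\frac\pi3(g-1)n(n^2-1).
\end{equation}
By \eqref{test} and $n\geq3$, the bracket in \eqref{degree} is at least $\frac12\|A\|^2$. Now
\[
\|A\|^2=\sum_{j=1}^{n-1}\frac{h_{j+1,t}}{h_{j,t}},\qquad \|B\|^2=t^2|f|^2\frac{h_{1,t}}{h_{n,t}} .
\]
The $n$ numbers $h_{2,t}/h_{1,t},\dots,h_{n,t}/h_{n-1,t},\|B\|^2$ are each at most $\|A\|^2$, and their product is $t^2|f|^2$. Thus $\|A\|^2\geq(t|f|)^{2/n}$, and
\[
t^{2/n}\int_\Sigma|f|^{2/n}\,i\,dz\wedge d\bar z\leq\frac{2\pi}3(g-1)n(n^2-1).
\]
Since $q_n\neq0$, this bounds $t$. Hence $t_*<\infty$.

By \eqref{AB}, the kernel $Z$ of $X\mapsto[\Phi_t,X]$ consists of the polynomials in $S$, whatever the value of $t$. So $X\mapsto q_{h_t}([\Phi_t,X])$ is a Hermitian form on the fixed bundle $\End(E)/Z$, and it is continuous in $(t,x)$. Strong positivity means that this form is positive definite. As $\Sigma$ is compact, this is an open condition on $t$, and it holds at $t=0$, where $B=0$. Therefore $t_*>0$, and $h_{t_*}$ is not strongly positive. Letting $t$ increase to $t_*$ shows that $h_{t_*}$ is semipositive.
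\end{proof}

\subsection{The disproof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{family} and \ref{wall}, we have $0<t_*<\infty$, and $h_{t_*}$ is a semipositive flat compatible metric for $\Phi_{t_*}$. By Theorem \ref{comparison}, any strongly positive flat compatible metric for $\Phi_{t_*}$ would have to equal $h_{t_*}$. But $h_{t_*}$ is not strongly positive, so there is no such metric.
\end{proof}

\begin{remark}
The hypothesis $n\geq3$ enters only in Propositions \ref{family} and \ref{wall}. For $n=2$, the inequality \eqref{test} says only that the integrand of \eqref{degree} is nonnegative, and no bound on $t$ follows.
\end{remark}

\end{document}
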